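# A short proof that two colours distinguish Stockmeyer's digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Egrot and Hirsch proved that the two-colour Seurat game distinguishes every pair in Stockmeyer's six families of non-reconstructible digraphs. We give a short, self-contained proof that treats all six families at once. Its key lemma also answers their question of whether two colours suffice to simulate colour refinement.

## 1. The theorem

**The game.** The Seurat game $\mathbf G^k(G,H)$ is played by $\forall$ and $\exists$ on finite digraphs $G,H$, with $k$ colours that are initially unused. In each round $\forall$ chooses a colour, erases it from both digraphs, and paints a set of vertices of one digraph with it. Then $\exists$ paints a set in the other digraph with the same colour. The *palette* of a vertex is its set of colours. Player $\forall$ wins if, after some round,

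- some palette occurs in exactly one of the digraphs, or
- for some palettes $P,Q$, exactly one of the digraphs has an arc from a vertex with palette $P$ to a vertex with palette $Q$.

There are finitely many positions, so either $\forall$ can force a win or $\exists$ has a *winning strategy*, meaning one that never loses.

**The digraphs.** For an integer $d\ne0$, let $\operatorname{odd}(d)$ be $d$ divided by the largest power of $2$ dividing it. Fix $0\le n<m$. For $w,x,y,z\in\{0,1\}$, the loopless digraph $M(w,x,y,z)$ has vertices $p_1,\dots,p_{2^m},q_1,\dots,q_{2^n}$ and the following arcs.

- The arcs $p_i\to p_j$ and $q_i\to q_j$ are present exactly when $\operatorname{odd}(j-i)\equiv1\pmod 4$.
- For $i+j$ even, $p_i\to q_j$ iff $w=1$, and $q_j\to p_i$ iff $y=1$.
- For $i+j$ odd, $p_i\to q_j$ iff $x=1$, and $q_j\to p_i$ iff $z=1$.

Stockmeyer's pairs [4, 5] are
$$Z_{m,n}=M(w,x,y,z),\qquad Z^*_{m,n}=M(x,w,z,y),$$
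where $wxyz=1000,\ 0010,\ 1010,\ 1001,\ 1110,\ 1011$ for $Z=A,B,C,D,E,F$ respectively. They are counterexamples to the reconstruction conjecture for digraphs.

**Theorem 1** (Egrot and Hirsch [2, Theorem 7.12]). *For all $0\le n<m$ and all $Z\in\{A,B,C,D,E,F\}$, player $\forall$ has a winning strategy in $\mathbf G^2(Z_{m,n},Z^*_{m,n})$.*

**Previous work.** The only earlier proof I know is the one in [2]. It develops a theory of "tally-sequences" and analyses them in eleven further lemmas and corollaries. It has separate arguments for $\{A,B,E,F\}$, for $C$ and for $D$. For every family except $D$, it also relies on Stockmeyer's theorem that the two digraphs are not isomorphic.

**What is new.** The proof in Sections 2 and 3 needs no tally-sequences, uses one calculation for all the families, and quotes no outside result. In particular, it proves non-isomorphism rather than assuming it. Two observations make this possible.

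1. If $\exists$ is forced to respect a set, then $\forall$ can count neighbours in that set without spending a colour to mark it (Lemma 3).
2. The parity of the out-degree reduces $(m,n)$ to $(m-1,n-1)$ in the same way for every family.

Section 4 is not needed for Theorem 1. It answers the colour refinement question of [2, Section 4] and gives short proofs of the other two game results announced in the abstract of [2].

**Borrowed ideas.** Lemma 2 and the device of painting non-neighbours come from [2, Proposition 3.7]. Lemma 4 is due to Stockmeyer [4], as is the method of pinning down vertices by repeated halving according to out-degree, which drives Step 2. All of these are proved here.

## 2. Counting with two colours

Fix a winning strategy for $\exists$ in $\mathbf G^k(G,H)$, where $k\ge2$. For $S\subseteq V(G)$ and $T\subseteq V(H)$, write $S\sim T$ if, in some position reachable under this strategy, one colour paints exactly $S$ and $T$. For vertices, write $u\sim v$ for $\{u\}\sim\{v\}$.

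From such a position, $\forall$ can keep that colour and paint any $S'\subseteq V(G)$ with another. The reply $T'$ satisfies $S'\sim T'$. Since $\forall$ has not won, we have:

> **(R)** A Boolean combination of $S,S'$ is empty iff the same combination of $T,T'$ is empty. There is an arc from $S$ to $S'$ iff there is an arc from $T$ to $T'$.

In particular, replies preserve inclusion and proper inclusion. All of this also holds with $G$ and $H$ exchanged.

**Lemma 2.** *If $S\sim T$, then $|S|=|T|$.*

*Proof.* Otherwise, by symmetry, we may take $S\sim T$ with $|S|>|T|$ and $|T|$ least. Paint $S$ minus one vertex. The reply is a proper subset of $T$, contradicting minimality. ∎

Call a pair $(X,Y)$, with $X\subseteq V(G)$ and $Y\subseteq V(H)$, **forced** if
$$u\in X\iff v\in Y\qquad\text{whenever }u\sim v.$$
For example, $(V(G),V(H))$ is forced. Let $d_X(u)$ be the number of out-neighbours of $u$ in $X$. The vertex $u$ need not belong to $X$.

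**Lemma 3.** *If $(X,Y)$ is forced, then $|X|=|Y|$, and $d_X(u)=d_Y(v)$ whenever $u\sim v$.*

*Proof.* First, if $S\sim T$ and $S\subseteq X$, then $T\subseteq Y$. Indeed, paint any $t\in T$. The reply is a single vertex $s\in S$ with $s\sim t$, so $t\in Y$.

Painting $X$ therefore gives $|X|\le|Y|$, and by symmetry $|X|=|Y|$.

Now keep one colour on $u$ and $v$, and paint the vertices of $X$ that are not out-neighbours of $u$. The reply has the same size, lies in $Y$, and by (R) contains no out-neighbour of $v$. Hence $|X|-d_X(u)\le|Y|-d_Y(v)$. Symmetry gives equality. ∎

The following is immediate from Lemma 3.

> **Selection rule.** If $(X,Y)$ is forced and $I$ is a set of integers, then
> $$\bigl(\{u\in X:d_X(u)\in I\},\ \{v\in Y:d_Y(v)\in I\}\bigr)$$
> is forced.

## 3. Proof of Theorem 1

A *block* is a set of $p$'s, or a set of $q$'s, whose indices form an arithmetic progression with both length and common difference powers of $2$. Singletons are blocks. We order each block by index.

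**Lemma 4.** *If a block $X$ has $2h$ vertices, then $d_X$ equals $h$ on its first half and $h-1$ on its second half.*

*Proof.* Translating indices or scaling them by a power of $2$ does not change the arc rule, so assume that the indices are $1,\dots,2h$. The case $h=1$ is clear. For $h\ge2$, index $i$ has arcs to exactly $h/2$ indices of the opposite parity, namely those congruent to $i+1$ modulo $4$. The indices of its own parity form a block of size $h$, in which $i$ lies in the same half as it does in $X$. By induction they contribute $h/2$ or $h/2-1$ respectively. ∎

**Normalisation.** Reversing all arcs of both digraphs does not change the game. If we then number the $p$'s backwards and the $q$'s backwards, we get the unordered pair $\{M(y,z,w,x),M(z,y,x,w)\}$. This turns family $B$ into $A$ and family $E$ into $F$. So we may assume that
$$G=M(1,0,y,z),\qquad H=M(0,1,z,y).$$
Put $c=y+z$. Let $[\,\cdot\,]$ be $1$ if the enclosed statement is true and $0$ otherwise. Suppose for a contradiction that $\exists$ has a winning strategy in $\mathbf G^2(G,H)$.

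**Step 1: halve until only one $q$ remains.** Let
$$U_{a,b}=\{p_1,\dots,p_{2^a},\,q_1,\dots,q_{2^b}\}.$$
Suppose that $(U,U)$ is forced, where $U=U_{a,b}$ and $a>b\ge1$. Put $h=2^{a-1}$ and $\ell=2^{b-1}$. By Lemma 4, in both digraphs the vertices of $U$ satisfy
$$d_U(p_i)=h+\ell-[i>h],\qquad d_U(q_j)=ch+\ell-[j>\ell].$$
Since $h$ is even, those with $d_U\equiv\ell\pmod 2$ form exactly $U_{a-1,b-1}$. By the selection rule, $(U_{a-1,b-1},U_{a-1,b-1})$ is forced.

Starting from the whole vertex set $U_{m,n}$, we conclude that $(U,U)$ is forced for $U=U_{m-n,0}$.

**Step 2: find an arc on which the digraphs disagree.** Write this set as $U=\{p_1,\dots,p_{2h},q_1\}$, where now $h=2^{m-n-1}$. Then
$$d_U(p_i)=h-[i>h]+[p_i\to q_1],\qquad d_U(q_1)=ch.$$
Here $p_i\to q_1$ holds exactly for odd $i$ in $G$, and exactly for even $i$ in $H$.

If $h=1$, these degrees are $2,0,c$ in $G$ and $1,1,c$ in $H$. Selecting degree $1$ gives a forced pair of sets of different sizes, contrary to Lemma 3.

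So $h$ is even, and hence $d_U(q_1)\ne h\pm1$. Selecting degrees $h+1$ and $h-1$ gives two forced pairs of blocks:

| degree | in $G$ | in $H$ |
|---|---|---|
| $h+1$ | $p_1,p_3,\dots,p_{h-1}$ | $p_2,p_4,\dots,p_h$ |
| $h-1$ | $p_{h+2},p_{h+4},\dots,p_{2h}$ | $p_{h+1},p_{h+3},\dots,p_{2h-1}$ |

By Lemma 4 and the selection rule, the first halves of a forced pair of blocks again form a forced pair. Halving until single vertices remain, we find that
$$(\{p_1\},\{p_2\})\quad\text{and}\quad(\{p_{h+2}\},\{p_{h+1}\})$$
are forced. The reply to painting $p_1$ in $G$ must therefore be $p_2$, so $p_1\sim p_2$. Lemma 3, applied to the second pair, gives
$$p_1\to p_{h+2}\iff p_2\to p_{h+1}.$$
Since $h$ is even, this says that $h+1\equiv1\pmod4$ if and only if $h-1\equiv1\pmod4$. But exactly one of two consecutive odd numbers is $1$ modulo $4$. This contradiction proves Theorem 1. ∎

## 4. Further uses of Lemma 3

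Reversing all arcs shows that Lemma 3 also holds for in-neighbours.

### 4.1 Colour refinement

Colour refinement starts with all vertices of the disjoint union of $G$ and $H$ in one class. It repeatedly splits classes according to the numbers of in-neighbours and out-neighbours that a vertex has in each current class. It *distinguishes* $G$ and $H$ if some class meets them in different numbers of vertices. The next statement is left open in [2, Section 4], where it is labelled $(*)$.

**Corollary 5.** *If colour refinement distinguishes $G$ and $H$, then $\forall$ wins $\mathbf G^2(G,H)$.*

*Proof.* Suppose that $\exists$ has a winning strategy. We show by induction that, at every stage, vertices $u\sim v$ lie in the same class. This holds initially. If it holds at some stage, then $(K\cap V(G),K\cap V(H))$ is forced for each current class $K$. By Lemma 3, vertices $u\sim v$ have the same neighbour counts in each class, so they stay together at the next stage. Lemma 3 also shows that every class meets $G$ and $H$ equally. ∎

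### 4.2 The Cai–Fürer–Immerman graphs

The undirected graph $\Gamma_n$ has a *gadget* for each vertex $v$ of $K_n$. The gadget has *external* vertices $a(v,w),b(v,w)$ for $w\ne v$, and *internal* vertices $i(v,S)$ for the subsets $S\subseteq V(K_n)\setminus\{v\}$ of even size. The vertex $i(v,S)$ is adjacent to $a(v,w)$ if $w\in S$, and to $b(v,w)$ otherwise. Each edge $vw$ of $K_n$ gives two further edges, called *links*: $a(v,w)a(w,v)$ and $b(v,w)b(w,v)$. The graph $\widetilde\Gamma_n$ is the same, except that the two links of one edge are twisted so that they join $a$ to $b$. This is the construction used in [1] to defeat the Weisfeiler–Leman algorithm in any fixed dimension.

**Theorem 6** ([2, Theorem 5.1(3)]). *For $n\ge4$, player $\forall$ wins $\mathbf G^2(\Gamma_n,\widetilde\Gamma_n)$.*

*Proof.* Suppose that $\exists$ has a winning strategy. Let $N(S)$ be the set of vertices with a neighbour in $S$. Given $S\sim T$, paint the complement of $N(S)$. The reply has the same size and lies in the complement of $N(T)$. By symmetry the two complements have equal size, so the reply is the whole complement of $N(T)$. Applying (R), and then painting $N(S)$, we obtain
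$$S\subseteq N(S)\iff T\subseteq N(T),\qquad\text{and}\qquad N(S)\sim N(T).\tag{1}$$

The two sets of internal vertices form a forced pair. For $n\ge5$ this follows from the degrees, which are $n-1$ for internal vertices and $2^{n-3}+1$ for external ones. For $n=4$ it follows from (1) and Lemma 2, by counting $N(N(N(\{u\})))$ in either graph.

- For internal $u$ there are $12$ vertices: six external ones in its gadget, and two internal ones in each other gadget.
- For external $u$ there are $13$ vertices: four internal ones in its gadget, five external ones in the gadget it is linked to, and two external ones in each remaining gadget.

Paint $R=\{i(v,\varnothing):v\in V(K_n)\}$ in $\Gamma_n$, so that $N(R)$ is the set of all $b$-vertices. As in the proof of Lemma 3, the reply $R'$ consists of $n$ internal vertices. By (1), the set $W=N(R')$ has $n(n-1)$ elements and satisfies $W\subseteq N(W)$. Thus the vertices of $R'$ have disjoint neighbourhoods, and $W$ contains both ends of every link that it meets.

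If two vertices of $R'$ lay in one gadget, then $W$ would contain all external vertices of that gadget. Then $W$, and hence $R'$, would meet every other gadget, giving $|R'|>n$. So $R'$ has exactly one vertex $i(v,S_v)$ in each gadget.

The number of $a$-vertices in $W$ is therefore $\sum_v|S_v|$, which is even. But $W$ consists of the ends of one link for each edge of $K_n$. Each untwisted edge contributes zero or two $a$-vertices and the twisted edge contributes one, so the number is odd. This is a contradiction. ∎

### 4.3 Reconstruction

The *card* of a vertex $u$ of $G$ consists of the isomorphism type of $G-u$ together with the in- and out-degree of $u$. The multiset of cards is the *degree-associated deck*. Ramachandran [3] conjectured that it determines every digraph with at least three vertices. For undirected graphs, this would follow from the usual reconstruction conjecture. The next result therefore yields [2, Theorems 8.2 and 8.3]: each conjecture implies that three colours distinguish all non-isomorphic pairs in its class.

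**Theorem 7.** *If $G\not\cong H$ and $\exists$ wins $\mathbf G^3(G,H)$, then $G$ and $H$ have non-isomorphic induced subdigraphs, on at least three vertices, with the same degree-associated deck.*

*Proof.* Since $V(G)\sim V(H)$, we can choose $S\sim T$ with $G[S]\not\cong H[T]$ and $|S|$ least. Let $\forall$ keep one colour on $S$ and $T$, clear the other two, and from then on paint only subsets of $S$ or $T$. The replies stay inside these sets, and so give $\exists$ a winning strategy in $\mathbf G^2(G[S],H[T])$. Its relation $\approx$ is contained in $\sim$.

We have $|S|\ge3$, since otherwise giving each vertex its own colour would produce an isomorphism.

If $u\approx v$, then painting $S\setminus\{u\}$ gives $S\setminus\{u\}\approx T\setminus\{v\}$. By minimality and Lemma 3, $u$ and $v$ have the same card in $G[S]$ and $H[T]$. So the vertices with any given card form a forced pair for $\approx$, and by Lemma 3 they are equally numerous on the two sides. ∎
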